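\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Counting separation induced resonances in quasi-one-dimensional atomic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the one-dimensional (1D) scattering resonances that two atoms meet when their waveguides are pulled apart at fixed s-wave scattering length $a_s$. If the center of mass decouples, we prove that there are at most {\it two}, for any harmonic anisotropy, any direction of displacement and any single-mode energy. At threshold the same bound holds for a pinned impurity in a wide class of anharmonic guides. In each of these guides the double resonance exists only beyond a critical anisotropy, which we locate between $4$ and $7.06$ in the harmonic case. If the two atoms have unequal trapping frequencies, the number of resonances is finite but unbounded. For generic small $a_s>0$ they form a comb, and their number grows at least as $a_s^{-2}$.
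\end{abstract}

\maketitle

\section{Introduction}

A tight waveguide changes the low-energy collisions of cold atoms. The 1D coupling diverges when a closed channel bound state (CCBS) of the excited transverse modes reaches threshold \cite{Olshanii,Bergeman}. This can also be arranged by moving the traps of the two atoms apart, as was first proposed for three-dimensional wells \cite{Stock,Krych}.

For waveguides, Fu, Yu and Cui \cite{Fu} found such separation induced resonances (SIR) in two identical isotropic harmonic traps of oscillator length $a_0$. From two asymptotic expansions and a numerical curve, they concluded that one CCBS gives two resonances when $a_0/a_s\in(0.791,1.46]$. They expected this non-monotonic behavior to be generic in other geometries. They also conjectured that unequal trapping frequencies would allow an arbitrary finite number of resonances.

Later work has treated separated harmonic layers \cite{KN}, off-center scatterers in a square guide \cite{RGG}, and center-of-mass effects in merging tweezers \cite{Bird}. For concentric traps, the effects of anisotropy \cite{Peng} and of unequal frequencies \cite{Peano,Oghittu,Wang} are known. The position dependence of point-interaction levels has been studied rigorously in harmonic dots \cite{BGL}. To our knowledge, none of these works bounds the number of SIR or settles the two expectations above.

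In this paper we answer these questions for a contact interaction. The main observation is that the inverse scattering length required for resonance is a {\it convex} function of the open-channel density at contact. This limits the number of SIR to two, even in guides whose Green function is not known in closed form. It also shows that the double resonance is not generic, since a large enough anisotropy removes it. For unequal frequencies we prove the conjecture of Ref.~\cite{Fu} in a quantitative form.

Section II sets up the scattering problem. Section III treats a single CCBS, and Sec.~IV treats unequal frequencies. Extensions and experimental aspects are collected in Sec.~V. Two appendices contain the technical proofs.

\section{Effective 1D coupling}

We use the formalism of Peano {\it et al.} \cite{Peano}, with $\hbar=1$. Atoms A and B have reduced mass $\mu$ and move freely along $z$, in guides separated by a distance $d\ge0$. Let $\phi_{A,B}$ be their transverse ground states, $E_0$ the threshold energy, and $T^{A,B}_\tau$ their transverse imaginary-time propagators. For a pair in contact at transverse position $\mathbf R$, define
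\begin{align}
v(\mathbf R)&=\phi_A(\mathbf R)\phi_B(\mathbf R),\nonumber\\
K_\tau(\mathbf R,\mathbf R')&=e^{E_0\tau}\,T^A_\tau(\mathbf R,\mathbf R')\,T^B_\tau(\mathbf R,\mathbf R').
\end{align}
At energy $E=E_0+k^2/2\mu$, with one open channel, the regular part of the closed-channel Green function is $-\mu\Lambda/2\pi$, where
\begin{multline}
\Lambda(d)=\sqrt{\frac{\mu}{2\pi}}\int_0^\infty\frac{d\tau}{\tau^{3/2}}\\
\times\Big[1-\frac{2\pi\tau}{\mu}\,e^{k^2\tau/2\mu}\big(K_\tau-|v\rangle\langle v|\big)\Big].\label{Lam}
\end{multline}

Add to the incoming wave the outgoing wave of a contact source $(2\pi/\mu)F(\mathbf R)$. At small interatomic distance $r$ the sum behaves as $F/r+(1+A_k)v-\Lambda F$. Here $A_k=(2\pi i/k)\langle v|F\rangle$ is the reflection amplitude. The contact condition requires this to equal $(1/r-1/a_s)F$. Solving for $F$ gives $A_k=-(1-ik/\mu g_{1D})^{-1}$, with
\begin{equation}
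g_{1D}=\frac{2\pi}{\mu}\,\langle v|\big[a_s^{-1}-\Lambda(d)\big]^{-1}|v\rangle .\label{g}
\end{equation}
A SIR is a divergence of $g_{1D}$ as a function of $d$. Near a simple pole, $g_{1D}\simeq W/(d-d_{res})$ defines its width $W$. We take $k\to0$ unless stated otherwise.

The operator $\Lambda$ reduces to a number in two settings.

(H) Both atoms are mobile and share the harmonic frequencies $\omega_x,\omega_y$. The displacement is $d\,\mathbf n$, with $\mathbf n$ any fixed transverse unit vector.

(P) Atom B is pinned at $(d,0,0)$. Atom A, with $\mu=m_A$, moves in a potential $V(x)+U(y)$.

In both settings $|v\rangle\langle v|$ becomes the ground-state density $\rho(d)$ of the relative motion at contact. Likewise $K_\tau$ becomes $e^{E_0\tau}$ times the diagonal of its transverse propagator. Then
\begin{equation}
g_{1D}=\frac{2\pi}{\mu}\,\frac{\rho(d)}{a_s^{-1}-\Lambda(d)}.\label{gs}
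\end{equation}
Reference \cite{Fu} treats (H) with $\omega_x=\omega_y$, where $a_0\Lambda=1.46-1.39\,(d/a_0)^2+\dots$ at small $d$.

\section{SIR from a single CCBS}

\subsection{Admissible guides}

In setting (P) we allow any smooth confining $U$. Its eigenfunctions are $\chi_j$, with excitation energies $\Delta_j$ and $\Delta_0=0$. We take $V$ even and twice continuously differentiable, with $V'>0$ for $x>0$ and $V\to\infty$. Let $h=-\partial_x^2/2\mu+V$ have ground-state energy $e_0$ and ground-state density $f(x)$. Then $\rho(d)=\chi_0(0)^2f(d)$.

The density $f$ decreases strictly for $x>0$, so it can serve as a coordinate. We call $V$ {\it admissible} if $V'/|f'|$ increases strictly for $x>0$. Equivalently, $V$ is a strictly convex function of $f$.

This can be checked without knowing $f$. Appendix A shows that it suffices to have
\begin{equation}
\big(V'''/V'\big)'<12\mu V'\qquad(x>0).\label{crit}
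\end{equation}
Equation (\ref{crit}) holds for any positive multiple of $|x|^\alpha$ with $\alpha\ge2$, of $x^2+\lambda x^4$ with $\lambda\ge0$, and of $\cosh(x/\ell)$. In these cases $V'''/V'$ is non-increasing. It also holds for the softening trap $V_0(1+x^2/\ell^2)^{1/2}$ if $\mu V_0\ell^2\ge1$.

The key property of admissible guides concerns the diagonal Green function
\begin{equation}
G_\epsilon(x)=\langle x|(h-e_0+\epsilon)^{-1}|x\rangle,\qquad\epsilon>0 .
\end{equation}

{\it Lemma. If $V$ is admissible, $G_\epsilon$ is a strictly concave function of $f$. Its slope $u_\epsilon=dG_\epsilon/df$ at $x=0$ satisfies $0\le u_\epsilon<1/\epsilon$.}

The proof is in Appendix A. Convexity of $V$ in $f$ is also necessary for concavity at all $\epsilon$, because the leading $x$-dependent term of $G_\epsilon$ at large $\epsilon$ is proportional to $-V(x)$.

We also need the diagonal propagator $T^V_\tau(x,x)$ of $h$ to be largest at $x=0$. This follows from the Brascamp--Lieb--Luttinger inequality \cite{BLL}. It states that an integral of a product of non-negative functions of linear forms does not decrease when each function is replaced by its symmetric decreasing rearrangement. Applied to the Trotter product for $T^V_\tau(d,d)$, it only moves the two end points to the origin. Hence
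\begin{equation}
D_\tau(d)\equiv e^{e_0\tau}\big[T^V_\tau(0,0)-T^V_\tau(d,d)\big]\ge0 .\label{D}
\end{equation}

\subsection{At most two resonances}

{\it Result 1. Consider (H) with any $k^2/2\mu<\min(\omega_x,\omega_y)$, or (P) at threshold with admissible $V$. Then $\Lambda$ is a strictly convex function of $\rho$, and it tends to $+\infty$ as $d\to\infty$. For every $a_s\neq0$, the coupling $g_{1D}(d)$ takes each value at most twice. In particular there are at most two SIR.}

In setting (H) we have $\rho=\rho(0)\exp(-\mu d^2\sum_i\omega_in_i^2)$, and the oscillator propagator gives
\begin{align}
K_\tau&=\frac{\rho(0)\,[\rho/\rho(0)]^{\nu(\tau)}}{\sqrt{(1-e^{-2\omega_x\tau})(1-e^{-2\omega_y\tau})}},\label{KH}\\
\nu(\tau)&=\frac{\sum_i\omega_in_i^2\tanh(\omega_i\tau/2)}{\sum_i\omega_in_i^2}.\nonumber
\end{align}
Since $0<\nu<1$, $K_\tau$ is strictly concave in $\rho$. The other terms in Eq.~(\ref{Lam}) are constant or linear in $\rho$, so $\Lambda$ is strictly convex.

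In setting (P), expand the $y$ propagator in the modes $\chi_j$ and write $(\mu/2\pi\tau)^{1/2}=\int(dp/2\pi)\,e^{-p^2\tau/2\mu}$. This gives
\begin{multline}
\Lambda(d)-\Lambda(0)=\frac1\mu\sum_j\chi_j(0)^2\int dp\\
\times\Big[G_\epsilon(0)-G_\epsilon(d)-\delta_{j0}\frac{f(0)-f(d)}{\epsilon}\Big],\label{modes}
\end{multline}
with $\epsilon=\Delta_j+p^2/2\mu$. The order of integration may be changed because the terms with $j\ge1$ are non-negative by Eq.~(\ref{D}), and the term $j=0$ converges absolutely. By the Lemma, every bracket is strictly convex in $f(d)$. Therefore so is $\Lambda$.

Now let $d\to\infty$ in Eq.~(\ref{Lam}). The part $\tau>1$ stays bounded, owing to the gap to the first closed channel. For $\tau<1$ we have
\[
K_\tau(d)\le K_\tau(0)=\frac{\mu}{2\pi\tau}[1+O(\tau)].
\]
The integrand is thus bounded below by $-{\rm const}\times\tau^{-1/2}$, and it tends pointwise to $\tau^{-3/2}$. Fatou's lemma gives $\Lambda\to+\infty$.

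Finally, by Eq.~(\ref{gs}), $g_{1D}=g$ means
\begin{equation}
\Lambda=a_s^{-1}-\frac{2\pi}{\mu g}\,\rho .
\end{equation}
A straight line meets a strictly convex curve at most twice. This proves Result 1.

Only two scenarios are therefore possible. In the first, $\Lambda$ increases with $d$. There is then one SIR for $a_s^{-1}\ge\Lambda(0)$ and none otherwise. In the second, $\Lambda$ has a single minimum $\Lambda_{min}$ at some $d>0$. There are then exactly two SIR in the window
\begin{equation}
\Lambda_{min}<a_s^{-1}\le\Lambda(0),\label{window}
\end{equation}
one above the window or at its lower edge, and none below it. Inside the window, the two widths $W=-2\pi\rho/\mu\Lambda'$ have opposite signs. The picture obtained numerically in Ref.~\cite{Fu} is an instance of the second scenario.

\subsection{Critical anisotropy}

{\it Result 2. Let $V$ be admissible and $U=\mu\omega_y^2y^2/2$. There is a frequency $0<\omega_c<\infty$ such that the double-resonance window (\ref{window}) exists if and only if $\omega_y>\omega_c$. For $V=\mu\omega_x^2x^2/2$, which also describes (H) with $\mathbf n=\hat x$,}
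\begin{equation}
4<\omega_x/\omega_c<41-24\sqrt2\simeq7.06 .\label{bracket}
\end{equation}

The window exists if and only if $\Lambda(d)<\Lambda(0)$ for some $d$. Up to a positive factor, $\Lambda(d)-\Lambda(0)$ equals
\begin{equation}
\int_0^\infty\frac{d\tau}{\sqrt\tau}\Big[\frac{D_\tau(d)}{\sqrt{1-e^{-2\omega_y\tau}}}-f(0)+f(d)\Big].\label{mono}
\end{equation}
By Eq.~(\ref{D}) this is continuous and non-increasing in $\omega_y$. So the frequencies with a window form an open half-line, and it remains to show that its end point is finite and positive.

Divide Eq.~(\ref{modes}) by $f(0)-f(d)$. The integrand then contains chord slopes of the concave function $G_\epsilon$, and these decrease to $u_\epsilon$ as $d\to0$.

As $\omega_y\to\infty$, Eq.~(\ref{mono}) reduces to its $j=0$ part. For $d\to0$ the corresponding quotient tends to a positive multiple of
\begin{equation}
I_0=\int dp\,\big(u_\epsilon-1/\epsilon\big),\qquad\epsilon=p^2/2\mu .
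\end{equation}
By the Lemma $I_0$ is negative. It is finite, because $u_\epsilon=1/\epsilon+O(1)$ at small $\epsilon$. Hence the window exists for large $\omega_y$.

For small $\omega_y$, keep the modes $j=0$ and $j=2$, and drop the other terms, which are non-negative. Since $\chi_2(0)^2=\chi_0(0)^2/2$, the quotient is bounded below, for every $d$, by a positive multiple of
\[
I_0+\frac12\int dp\;u_{\epsilon+2\omega_y}.
\]
The last integral diverges as $\omega_y\to0$, so the window is then absent.

For harmonic $V$, set $\gamma=\omega_x/\omega_y$ and expand Eq.~(\ref{KH}) to order $d^2$. The coefficient of $d^2$ in $\Lambda$ is a negative multiple of
\begin{align}
b(\gamma)&=\int_0^\infty\frac{dt}{\sqrt t}\,[1-Y(t)],\label{b}\\
Y(t)&=\frac{(1-e^{-t})^{1/2}}{(1+e^{-t})^{3/2}\,(1-e^{-2t/\gamma})^{1/2}}.\nonumber
\end{align}
By strict convexity, the window exists exactly when $b>0$. The function $b$ decreases strictly, and $\omega_x/\omega_c$ is its only zero.

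For the upper bound, use $1-Y\le-\ln Y$ and expand the logarithms:
\begin{equation}
b(\gamma)<\frac{\sqrt\pi}{2}\,\zeta(3/2)\Big[4-\frac3{\sqrt2}-\sqrt{\frac\gamma2}\Big].
\end{equation}
The right side vanishes at $\gamma=41-24\sqrt2$.

For the lower bound, take $\gamma=4$ and put $q=e^{-t/2}$. Then $Y=(1+q)^{1/2}(1+q^2)^{-3/2}$, and $Y<1$ exactly when $3q+3q^3+q^5>1$. So $1-Y$ changes sign once, from positive to negative, at some $t_*$. Using $(1+q)^{1/2}\le1+q/2$, we find
\begin{align}
\sqrt{t_*}\,b(4)&\ge\int_0^\infty(1-Y)\,dt\nonumber\\
&\ge2\ln\frac{1+\sqrt2}{2}+2-\frac3{\sqrt2}>0.25 .
\end{align}
This proves Eq.~(\ref{bracket}).

Thus the inner resonance disappears when a strongly flattened guide is displaced along its stiff axis. It always survives along the soft axis, where $\gamma\le1$.

\section{SIR with unequal trapping frequencies}

We now take two mobile atoms in isotropic harmonic guides with $\omega_A\ne\omega_B$, displaced along $x$. Define $M=m_A+m_B$ and
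\begin{equation}
\Omega^2=\frac{m_A\omega_A^2+m_B\omega_B^2}{M},\qquad
\kappa=\frac{m_Am_B\omega_A^2\omega_B^2}{M\Omega^2}.
\end{equation}
With a suitable origin, a point-like dimer has the transverse Hamiltonian
\begin{equation}
h_d=-\frac{\nabla_{\mathbf R}^2}{2M}+\frac{M\Omega^2R^2}{2}+\frac{\kappa d^2}{2}.
\end{equation}
Its $n$th oscillator shell reaches threshold at the separation $d_n$ given by
\begin{equation}
\frac{\kappa d_n^2}{2}+(n+1)\Omega-\frac1{2\mu a_s^2}=E_0 .\label{dn}
\end{equation}
Energy-matching rules of this kind are familiar \cite{Peano,Fu,Wang}. They do not by themselves give a resonance, because the level may be decoupled from the open channel. Indeed, all shells with $n\ge1$ are decoupled when $\omega_A=\omega_B$. The main task is to exclude this.

{\it Result 3. Let $\omega_A\ne\omega_B$, with any finite masses. The number $N(a_s)$ of SIR is finite for every $a_s\neq0$. Moreover, there are constants $C$, $n_0$ and $a_*$ with the following property. Let $a_s\in(0,a_*)$ lie outside a certain countable set. Then for every $n\ge n_0$ with $d_n\ge Ca_s^{-1/3}$, the interval}
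\begin{equation}
|d^2-d_n^2|\le\frac{C}{a_sd_n^3}\label{tooth}
\end{equation}
{\it contains at least one and at most $\lfloor n/2\rfloor+1$ SIR. These intervals are disjoint, and all poles in them are simple, with $W<0$. Consequently}
\begin{equation}
N(a_s)\ge\frac{1}{2\mu\Omega a_s^2}-O(a_s^{-2/3}).\label{count}
\end{equation}

Here all constants depend only on the masses and frequencies. Since $v$ is even in $y$, we work with even functions, among which shell $n$ has dimension $\lfloor n/2\rfloor+1$. Let $P_n$ be its projector. For large $d$ put $\Lambda_0=\sqrt{2\mu(h_d-E_0)}$, with eigenvalues
\begin{equation}
L_n(d)=\sqrt{2\mu\,[\kappa d^2/2+(n+1)\Omega-E_0]} .
\end{equation}
Appendix B establishes three facts.

(i) $\Lambda(d)$ is a fixed positive operator with compact inverse, plus a bounded operator analytic in $d$.

(ii) There are $c_1$ and $d_c$ such that, for $d\ge d_c$,
\begin{equation}
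\|\Lambda-\Lambda_0\|\le\frac{c_1}{d^3},\qquad
\|\partial_d(\Lambda-\Lambda_0)\|\le\frac{c_1}{d^4}.\label{norm}
\end{equation}

(iii) There are separations $d^*_n\propto\sqrt n$ at which $\hat v=v/\|v\|$ obeys $\|P_n\hat v\|\ge c_2n^{-1/4}$ for large $n$, with $c_2>0$.

\subsection{Finite number of resonances}

We use Rellich's theorem (Ref.~\cite{Kato}, Theorem VII.3.9). A self-adjoint analytic family with fixed domain and compact resolvent has a complete orthonormal set of eigenvectors $e_j(d)$, with eigenvalues $\lambda_j(d)$, all analytic for real $d$. By (i) this applies to $\Lambda$, so
\begin{equation}
g_{1D}=\frac{2\pi}{\mu}\sum_j\frac{|\langle e_j|v\rangle|^2}{a_s^{-1}-\lambda_j(d)}.\label{sum}
\end{equation}

By (ii), all $\lambda_j$ exceed $a_s^{-1}$ beyond some separation. Below it, the slopes $\lambda_j'$ are uniformly bounded, so only finitely many branches can reach $a_s^{-1}$. Each branch is analytic and not constant, so it does so finitely often. Hence $N(a_s)$ is finite.

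\subsection{Every high shell couples to the open channel}

The distance from $L_n$ to its neighbors is at least $\mu\Omega/L_{n+1}$. Suppose that $d\ge d_c$ and
\begin{equation}
4c_1L_{n+1}(d)<\mu\Omega\,d^3 .\label{iso}
\end{equation}
Then $\Lambda$ has an isolated group of $\lfloor n/2\rfloor+1$ eigenvalues within $c_1/d^3$ of $L_n$. Integrating the resolvent around this group shows that its projector satisfies
\begin{equation}
\|\tilde P_n-P_n\|=O(L_{n+1}/d^3).
\end{equation}
We choose $d_c$ so large that $L_{n+1}/d^3$ decreases for $d\ge d_c$. Equation (\ref{iso}) then defines a half-line of separations. By continuity, the group consists of the same analytic branches along the whole half-line.

For large $n$ the half-line contains $d_n^*$, and there $\|\tilde P_n-P_n\|=O(1/n)$. By (iii),
\begin{equation}
\|\tilde P_n\hat v\|\ge c_2n^{-1/4}-O(n^{-1})>0\qquad(n\ge n_0).
\end{equation}
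So at least one branch of the group has $\langle e_j|v\rangle\ne0$ at $d_n^*$. This overlap is analytic in $d$, and its zeros are therefore isolated. We discard the countably many $a_s$ for which $a_s^{-1}=\lambda_j(d)$ at such a zero.

Analyticity is essential here. It lets us test the coupling at $d_n^*$, where the relative overlap is a power of $n$. We never need to estimate it at $d_n$, where it can be far smaller than the error in Eq.~(\ref{norm}).

\subsection{The comb of resonances}

Take $C$ large and then $a_*$ small. The intervals (\ref{tooth}) have half-width at most $C^{-2}$ in $d^2$, while the $d_n^2$ are spaced by $2\Omega/\kappa$. They are therefore disjoint. On each of them $d\ge d_n/2$ and $L_{n+1}\le2/a_s$. Hence Eq.~(\ref{iso}) holds, and no other group comes close to $a_s^{-1}$.

Since $L_n^2-a_s^{-2}=\mu\kappa(d^2-d_n^2)$, at both ends of the interval we have
\[
|L_n-a_s^{-1}|\ge\frac{\mu\kappa C}{3d_n^3}>\frac{c_1}{d^3}.
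\]
Every branch of group $n$ thus passes from below $a_s^{-1}$ to above it.

For the slope, use $\partial_d\Lambda_0=\mu\kappa d\,\Lambda_0^{-1}$ and $\langle\Lambda_0^{-1}\rangle\ge1/\langle\Lambda_0\rangle$ in the state $e_j$. With Eq.~(\ref{norm}) this gives
\begin{equation}
\lambda_j'\ge\frac{\mu\kappa d\,a_s}{3}-\frac{c_1}{d^4}>0 .
\end{equation}
Each branch therefore crosses $a_s^{-1}$ exactly once, with residue
\[
W=-\frac{2\pi|\langle e_j|v\rangle|^2}{\mu\lambda_j'}\le0 .
\]
Residues of the same sign cannot cancel, and at least one is non-zero by Sec.~IV\,B. Counting the $n\ge n_0$ with $d_n\ge Ca_s^{-1/3}$ in Eq.~(\ref{dn}) gives Eq.~(\ref{count}). This proves Result 3.

\section{Experimental realization and final remarks}

Result 2 can be tested with two spin states in a spin-dependent lattice \cite{Mandel}, using different lattice depths along $x$ and $y$. In the harmonic approximation, a displacement along $x$ has a double-resonance window for $\omega_x/\omega_y\le4$, and none for $\omega_x/\omega_y\ge7.06$. Result 3 applies to heteronuclear mixtures, where it predicts groups of poles equally spaced in $d^2$. Their widths contain the factor $\|v\|^2$, which decays as a Gaussian in $d$. Only the poles at moderate separation are likely to be resolved.

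The convexity argument has two direct extensions. The first is to a narrow Feshbach resonance, where $a_s^{-1}$ is replaced by $a_s^{-1}+2\mu R^*E_{loc}$ \cite{Petrov,Wang}. Here $E_{loc}$ is the local kinetic energy at contact. Up to a constant, this adds $2\mu R^*$ times the trap potential to $\Lambda$. That term is convex in $\rho$, so Result 1 holds for all $R^*\ge0$. In the isotropic harmonic guide it equals $R^*d^2/a_0^4$, and the double resonance exists exactly for $R^*$ below $1.39\,a_0$.

The second is to a layer, $U=0$, studied for harmonic $V$ in Ref.~\cite{KN}. We subtract the open channel only for $\tau>\tau_1$, with $\tau_1$ an arbitrary fixed time. The subtracted piece yields the usual two-dimensional logarithm. The energy $\epsilon_*\propto a_{2D}^{-2}$ of the low-energy amplitude is then given by
\[
\ln(\epsilon_*\tau_1)+\gamma_E=(a_s^{-1}-\Lambda)/f ,
\]
with $\gamma_E$ Euler's constant. In Eq.~(\ref{modes}) the momentum integral becomes two-dimensional and the subtraction stays linear in $f$. So $\Lambda$ is still strictly convex, and $a_{2D}(d)$ takes each value at most twice for every admissible $V$.

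Two questions remain open. Our anharmonic results assume a pinned impurity and a separable guide, and we do not know whether the bound of two holds for non-separable guides. Also, Eq.~(\ref{count}) is only a lower bound. We have shown that each high shell contains a coupled state, but not that all of its even states are coupled.

\appendix

\section{Properties of $G_\epsilon$}

We set $2\mu=1$, drop the index $\epsilon$, and write $f=\phi^2$.

{\it Logarithmic derivatives.} Let $w=-\phi'/\phi$. The function $fw'=\phi'^2-(V-e_0)\phi^2$ is integrable and has derivative $-V'f$, which is negative for $x>0$. It is therefore positive. So $w$ is odd and increasing, $f'<0$ for $x>0$, and $f''(0)<0$. This is the known log-concavity of single-well ground states (see, e.g., Ref.~\cite{Read}).

Let $\psi=\phi\Phi$ be the positive solution at energy $e_0-\epsilon$ that decays at $+\infty$. Then $(f\Phi')'=\epsilon f\Phi$ and $f\Phi'\to0$ at $+\infty$. Hence $s=-\Phi'/\Phi$ is positive, and it obeys
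\begin{equation}
s'=s^2+2ws-\epsilon .\label{ric}
\end{equation}

At any zero of $s'$ we have $s''=2w's>0$. So if $s'\ge0$ somewhere, $s'$ stays positive afterwards. Equation (\ref{ric}) then makes $s'$ increasing for $x>0$. Thus $s$ grows without bound, and $s'\ge s^2-\epsilon$ forces it to blow up at finite $x$. This is impossible, so $s'<0$ everywhere.

Since $G(x)\propto\psi(x)\psi(-x)$, the ratio $\eta=G/f$ satisfies
\begin{equation}
\frac{\eta'}{\eta}=s(-x)-s(x)>0\quad(x>0),\qquad G(0)=\frac1{2s_0},\label{eta}
\end{equation}
where $s_0=s(0)$. We also have $G\to0$ at infinity, because $V\to\infty$.

{\it Concavity.} Products of two solutions obey the classical third-order equations
\begin{align}
f'''&=4(V-e_0)f'+2V'f,\label{f3}\\
G'''&=4(V-e_0+\epsilon)G'+2V'G .\label{G3}
\end{align}
For $x>0$ define
\begin{align*}
u&=G'/f',\\
J&=G-uf=f^2\eta'/|f'|>0,\\
Z&=f'^2u'=G''f'-G'f''.
\end{align*}
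Then $Z(0)=0$, $J'=-fu'$, and
\begin{equation}
\frac{Z'}{f'^2}=4\epsilon u-2\,\frac{V'}{|f'|}\,J .\label{key}
\end{equation}
As $f$ decreases with $x$, strict concavity of $G$ in $f$ means that $u$ increases strictly with $x$.

Suppose that $u'<0$ on a maximal interval $(x_1,x_2)$, so that $Z(x_1)=0$ and $Z<0$ inside. There $u$ decreases and $J$ increases. By admissibility, the right side of Eq.~(\ref{key}) decreases. It is negative at points arbitrarily close to $x_1$, and hence on the whole interval. So $Z$ keeps decreasing and $x_2=\infty$.

It follows that $J\ge J_1>0$ at large $x$, that is, $\eta'\ge J_1(1/f)'$. Integrating gives $G\ge J_1+{\rm const}\times f$. This contradicts $G\to0$, so $u'\ge0$.

If $u$ were constant on an interval, $J$ would be constant there and $Z'$ would vanish. Equation (\ref{key}) would then make $V'/|f'|$ constant, contrary to admissibility. Thus $u$ increases strictly.

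{\it Slope at the center.} If $u(0)<0$, Eq.~(\ref{key}) would give $Z<0$ near the origin. Hence $u\ge0$.

For the upper bound consider
\[
B=f(f\eta')'=fG''-f'G'+f''G-4(V-e_0)fG .
\]
Equations (\ref{f3}) and (\ref{G3}) give $B'=4\epsilon uff'\le0$. The function $B$ cannot become negative, since $f\eta'$ would then tend to $-\infty$. Therefore
\begin{equation}
B(0)\ge4\epsilon\int_0^\infty uf|f'|\,dx\ge2\epsilon\,u(0)f(0)^2 .\label{B0}
\end{equation}

On the other hand, Eqs.~(\ref{ric}) and (\ref{eta}) give $B(0)=f(0)(\epsilon-s_0^2)/s_0$. Integrating $(fs)'=f(s^2-\epsilon)$ and using $s<s_0$ for $x>0$, we find
\[
f(0)s_0=\int_0^\infty f(\epsilon-s^2)\,dx>\frac{\epsilon-s_0^2}{2}.
\]
So $B(0)<2f(0)^2$, and Eq.~(\ref{B0}) yields $u(0)<1/\epsilon$. This completes the proof of the Lemma.

{\it The test (\ref{crit}).} Let $V$ be smooth for $x>0$. Put $\beta=|f'|/V'$ and $H=V'^2\beta'=f'V''-f''V'$, so that $H(0)=0$. From Eq.~(\ref{f3}),
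\begin{align}
\Theta\equiv\frac{H'}{\beta V'^2}&=4(V-e_0)-\frac{V'''}{V'}-\frac{2f}{\beta},\nonumber\\
\Theta'&=6V'-\Big(\frac{V'''}{V'}\Big)'+\frac{2f\beta'}{\beta^2}.
\end{align}
By Eq.~(\ref{crit}), $\Theta'>0$ wherever $\beta'\ge0$.

Suppose that $\beta'>0$ on a maximal interval. Then $H$ starts from zero and is positive inside, so $\Theta$ is positive arbitrarily near the left end. It stays positive, so $H$ keeps increasing and the interval is unbounded. But then $f'\le-{\rm const}\times V'$ at large $x$, which contradicts $f>0$.

Nor can $\beta$ be constant on an interval, since that requires $\Theta\equiv0$ there. Hence $\beta$ decreases strictly, and $V$ is admissible.

\section{Properties of $\Lambda(d)$}

Place the trap centers at
\[
\mathbf D_A=-\frac{m_B\omega_B^2}{M\Omega^2}\,d\,\hat x,\qquad
\mathbf D_B=\frac{m_A\omega_A^2}{M\Omega^2}\,d\,\hat x .
\]
With $\mathbf X=(\mathbf R+\mathbf R')/2$, the oscillator propagators give
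\begin{align}
K_\tau&=e^{E_0\tau-Q}\prod_{i=A,B}\frac{m_i\omega_i}{2\pi\sinh\omega_i\tau},\label{Mehler}\\
Q&=\sum_im_i\omega_i\Big[\tanh\frac{\omega_i\tau}{2}\,|\mathbf X-\mathbf D_i|^2\nonumber\\
&\qquad\qquad\quad+\frac{\coth\omega_i\tau}{4}\,|\mathbf R-\mathbf R'|^2\Big].\nonumber
\end{align}
Write $\bar K_\tau=2\pi\tau K_\tau/\mu$. For comparison we use, at large $d$,
\begin{equation}
\Lambda_0=\sqrt{\frac{\mu}{2\pi}}\int_0^\infty\frac{d\tau}{\tau^{3/2}}\big[1-e^{-\tau(h_d-E_0)}\big].\label{L0}
\end{equation}
We split the integrals at a small fixed time $\tau_0$. Below, $c$ and $c'$ denote positive constants.

{\it Proof of (ii).} For $\tau\le\tau_0$, both $\bar K_\tau$ and the kernel of $e^{-\tau(h_d-E_0)}$ have the prefactor $(M/2\pi\tau)e^{E_0\tau}[1+O(\tau^2)]$. Their exponents are sums of non-negative terms. Term by term, they agree up to factors $1+O(\tau^2)$ with the first and second forms, respectively, of
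\begin{align*}
Q_*&=\frac\tau2\sum_im_i\omega_i^2|\mathbf X-\mathbf D_i|^2+\frac{M|\mathbf R-\mathbf R'|^2}{2\tau}\\
&=\frac\tau2\big(M\Omega^2X^2+\kappa d^2\big)+\frac{M|\mathbf R-\mathbf R'|^2}{2\tau}.
\end{align*}
The two kernels therefore differ by at most $c\,\tau^2(M/2\pi\tau)e^{-Q_*/2}$. Integrating this bound over either argument (Schur's test) gives
\begin{equation}
\|\bar K_\tau-e^{-\tau(h_d-E_0)}\|\le c\,\tau^2e^{-\kappa\tau d^2/4}.\label{short}
\end{equation}

The $d$-derivatives of both exponents equal $\partial_dQ_*+O(\tau^{5/2}Q_*^{1/2})$, and $|\partial_dQ_*|\le c\,(\tau Q_*)^{1/2}$. So the derivative obeys Eq.~(\ref{short}) with $\tau^{5/2}$ in place of $\tau^2$. Integration against $\tau^{-3/2}$ gives $O(d^{-3})$ and $O(d^{-4})$, respectively. The term $|v\rangle\langle v|$ and its derivative are $O(e^{-c'd^2})$.

For $\tau\ge\tau_0$ we have $Q\ge c'(d^2+R^2+R'^2)$. The coefficients in Eq.~(\ref{Mehler}) approach those of $v(\mathbf R)v(\mathbf R')$ as $e^{-\omega_<\tau}$, where $\omega_<=\min(\omega_A,\omega_B)$. Hence $K_\tau-|v\rangle\langle v|$ and its $d$-derivative have norm $O(e^{-\omega_<\tau-c'd^2})$. The exponential in Eq.~(\ref{L0}) and its derivative are $O(e^{-c'\tau d^2})$. These contributions are exponentially small in $d^2$, which proves Eq.~(\ref{norm}).

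{\it Proof of (i).} Let $d$ range over a bounded set of complex numbers, and continue the Gaussian kernels analytically. Let $h_0$ be $h_d$ at $d=0$.

For $\tau\le\tau_0$ we have $|Q(d)-Q(0)|\le c\,\tau[1+Q(0)]$. The same Schur estimate then gives $\|\bar K_\tau-e^{-\tau h_0}\|=O(\tau)$. For $\tau\ge\tau_0$, the kernel $K_\tau-v(\mathbf R)v(\mathbf R')$ has norm $O(e^{-\omega_<\tau})$. Thus $\Lambda(d)-\sqrt{2\mu h_0}$ is a locally uniformly convergent integral of bounded analytic operators. Finally, $\sqrt{2\mu h_0}$ has a compact inverse.

{\it Proof of (iii).} Put $S=m_A\omega_A+m_B\omega_B$. Then $\hat v\propto\exp(-S|\mathbf R-R_v\hat x|^2/2)$, with
\begin{equation}
R_v=\frac{m_Am_B\omega_A\omega_B(\omega_A-\omega_B)}{SM\Omega^2}\,d .
\end{equation}
This offset from the center of the dimer oscillator is non-zero precisely because $\omega_A\ne\omega_B$.

Define $\xi^2=M\Omega R_v^2$, $\sigma=S/M\Omega$ and $q=(1-\sigma)/(1+\sigma)$, so that $|q|<1$. For one oscillator mode with number operator $\hat n$, the Weyl symbol of $t^{\hat n}$ is
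\[
\frac{2}{1+t}\exp\Big[-\frac{1-t}{1+t}(x^2+p^2)\Big].
\]
Integrating against the Gaussian Wigner function of $\hat v$, for both modes, gives
\begin{equation}
\sum_n\|P_n\hat v\|^2t^n=\frac{1-q^2}{1-q^2t^2}\exp\Big[\frac{\xi^2}{2}\,\frac{(1-q)(t-1)}{1-qt}\Big].
\end{equation}

Choose $d_n^*$ so that $\xi^2=2n$, and extract the $n$th coefficient on the circle $t=e^{i\theta}$. The exponent of the integrand is
\[
n\Big[\frac{(1-q)(t-1)}{1-qt}-i\theta\Big].
\]
Its real part is negative for $0<|\theta|\le\pi$. Near $\theta=0$ it equals $-n\theta^2/2\sigma+O(n\theta^3)$. Laplace's method gives
\begin{equation}
\|P_n\hat v\|^2=\sqrt{\frac{\sigma}{2\pi n}}\,[1+o(1)],
\end{equation}
which proves (iii).

\end{document}
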